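\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linktoc=page]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\Adm}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\capa}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Subadditivity of the polyharmonic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $m$-harmonic capacity in $\R^n$ is subadditive when $n=2m+1$ or $n=2m+2$, and when $(m,n)=(2,7)$. Together with recent counterexamples of Li, this answers Maz'ya's subadditivity problem for every pair with $n>2m$ except $(m,n)=(2,8)$. The proof rests on a product inequality for Sobolev norms, which we show to be equivalent to the weighted positivity of $(-\Delta)^m$.
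\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $m\geq 1$ and $n>2m$ be integers. For a compact set $K\subset\R^n$, consider the class of admissible functions
$$
\Adm(K)\coloneqq\{\varphi\in C_c^\infty(\R^n):\varphi=1\text{ in a neighborhood of }K\}.
$$
The $m$-harmonic, or polyharmonic, capacity of $K$ is
\begin{equation}\label{eq:def cap}
\capa_m(K)\coloneqq\inf_{\varphi\in\Adm(K)}\int_{\R^n}\varphi\,(-\Delta)^m\varphi\,dx
=\inf_{\varphi\in\Adm(K)}\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_{\R^n}|\partial^\alpha\varphi|^2\,dx.
\end{equation}
Minimizing sequences converge to a function $U_K$, the capacitary potential of $K$ (see Section~\ref{sec:potentials}). We say that $\capa_m$ is subadditive in $\R^n$ if
\begin{equation}\label{eq:subadditivity}
\capa_m(A\cup B)\leq\capa_m(A)+\capa_m(B)\quad\text{for all compact sets }A,B\subset\R^n.
\end{equation}

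For $m=1$ this inequality is classical, and follows by taking the maximum of two admissible functions. For $m\geq2$ that maximum usually has infinite energy. The problem changes if the condition $\varphi=1$ is relaxed to $\varphi\geq1$. One then obtains the Riesz capacity, which has a dual description by positive measures and is subadditive for every $m$. The two capacities are comparable by results of Maz'ya and of Adams and Polking, see \cite{AP73} and \cite[Chapter 13]{Maz11}. This gives \eqref{eq:subadditivity} with a factor $C(m,n)$ on the right-hand side. However, it is $\capa_m$ that corresponds to the Dirichlet problem for $(-\Delta)^m$. It was used for this purpose by Maz'ya \cite{Maz65} in 1965, and its exact value appears in the asymptotics of eigenvalues in domains with small holes, see Felli and Romani \cite{FR22}.

Much of the potential theory of $(-\Delta)^m$ in arbitrary domains relies on the positivity of this operator with its fundamental solution as a weight. In the late 1970s, Maz'ya \cite{Maz79} proved this property for $m=2$ and $n=5,6,7$. In 1983, Maz'ya and Donchev \cite{MD83} treated $m\geq3$ and $n=2m+1,2m+2$. It fails for all other pairs with $m\geq2$ and $n>2m$, see \cite{Maz02b}. In 2000, Eilertsen \cite{Eil00} proved it for $(-\Delta)^s$ with $s\in(0,1)\cup[n/2-1,n/2)$. In 2002, Maz'ya \cite{Maz02a} derived from weighted positivity the Wiener test and the bound $0\leq U_K\leq2$, and showed that $U_K$ can exceed $1$.

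The question of whether \eqref{eq:subadditivity} holds for $m\geq2$ is Problem 35 in Maz'ya's list \cite{Maz18} from 2018. In 2026, Li \cite[Theorem 1.4]{Li26} gave a negative answer in high dimensions. Namely, if
\begin{equation}\label{eq:Li range}
m=2\text{ and }n\geq9,\qquad\text{or}\qquad m\geq3\text{ and }n\geq2m+3,
\end{equation}
then for every $M>1$ there are disjoint compact sets $A,B\subset\R^n$ with $\capa_m(A\cup B)>\capa_m(A)+M\capa_m(B)$. In these examples $B$ is a small ball placed where $|1-U_A|>1$. The bound $0\leq U_A\leq2$ excludes this construction in low dimensions, but it does not give \eqref{eq:subadditivity} for sets of comparable size. We know of no earlier proof of \eqref{eq:subadditivity} for any $m\geq2$ in any dimension.

Our main result gives a positive answer in all the dimensions of weighted positivity. In its statement, the capacity of an open set is the supremum of the capacities of its compact subsets, and the capacity of an arbitrary set is the infimum of the capacities of the open sets containing it.

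\begin{theorem}[Subadditivity]\label{thm:main}
Let $m\geq2$, and assume that $n\in\{2m+1,2m+2\}$ or $(m,n)=(2,7)$. Then $\capa_m$ is subadditive in $\R^n$. More generally, for any sequence of sets $E_j\subset\R^n$,
$$
\capa_m\Big(\bigcup_jE_j\Big)\leq\sum_j\capa_m(E_j).
$$
\end{theorem}

Combining this with Li's counterexamples, we get the following classification.

\begin{coro}[Maz'ya's problem]\label{coro:classification}
Let $n>2m$. For $m\geq3$, the capacity $\capa_m$ is subadditive in $\R^n$ if and only if $n\leq2m+2$. The capacity $\capa_2$ is subadditive for $n=5,6,7$, and is not subadditive for $n\geq9$.
\end{coro}

The proof does not use the locality of the operator, so we work with any real order $0<s<n/2$. We write
$$
L\coloneqq(-\Delta)^s,\qquad F(x)\coloneqq c_{n,s}|x|^{2s-n},\qquad\|u\|^2\coloneqq\int_{\R^n}u\,Lu\,dx,
$$
where $c_{n,s}>0$ is chosen so that $F$ is the fundamental solution of $L$. The completion of $C_c^\infty(\R^n)$ in this norm is denoted by $\HH$, and $\capa_s(K)\coloneqq\inf_{\varphi\in\Adm(K)}\|\varphi\|^2$. We use the following non-strict version of Maz'ya's condition.

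\begin{definition}[Positive pair]\label{def:positive pair}
Let $0<s<n/2$. We call $(s,n)$ a positive pair if, for every real $w\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:weighted positivity}
\WW(w)\coloneqq2\int_{\R^n}F\,w\,Lw\,dx-w(0)^2\geq0.
\end{equation}
\end{definition}

\begin{theorem}[Real orders]\label{thm:real orders}
If $(s,n)$ is a positive pair, then $\capa_s$ is countably subadditive on the subsets of $\R^n$. In particular, this holds when $0<n-2s\leq2$, and it holds for all $0<s<n/2$ when $n\leq4$.
\end{theorem}

To prove these results we replace the maximum of two potentials by the function
$$
1-(1-U_A)(1-U_B)=U_A+(1-U_A)U_B.
$$
The two terms on the right are orthogonal in $\HH$. Hence it is enough to know that multiplication by $1-U_A$ does not increase the energy. The next theorem, which is the main step of the paper, says exactly when this happens.

\begin{theorem}[Products and multipliers]\label{thm:equivalence}
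For $0<s<n/2$, the following are equivalent:
\begin{enumerate}
\item\label{item:positive} $(s,n)$ is a positive pair.
\item\label{item:product} For all real $u,v\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:product}
\|uv\|^2\leq2\iint F(x-y)\,(u\,Lu)(x)\,(v\,Lv)(y)\,dx\,dy.
\end{equation}
\item\label{item:multiplier} For every compact set $K\subset\R^n$ and every $v\in\HH$, the function $(1-U_K)v$ belongs to $\HH$ and
\begin{equation}\label{eq:contraction}
\|(1-U_K)v\|\leq\|v\|.
\end{equation}
\end{enumerate}
\end{theorem}

The estimate \eqref{eq:contraction} contains the pointwise bound $0\leq U_K\leq2$, see Remark~\ref{rem:pointwise}.

The central implication is \eqref{item:positive}$\implies$\eqref{item:product}. One cannot simply integrate translates of \eqref{eq:weighted positivity} against $v\,Lv$, because this function changes sign. Instead, we write the difference of the two sides of \eqref{eq:product} on the Fourier side and fix the total frequency $p$ of the product $uv$. What remains is a quadratic form in the function $\xi\mapsto\widehat u(\xi)\widehat v(p-\xi)$. A M\"obius transformation of frequency space that fixes $0$ and sends $p$ to infinity turns this form into $|p|^{2s}$ times the Fourier side of $\WW$. This is done in Section~\ref{sec:product}.

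Several ingredients have earlier sources. The Fourier description of weighted positivity is due to Maz'ya \cite{Maz02b}. The positive pairs that we use are those of \cite{Maz79,MD83,Eil00}, and Section~\ref{sec:positivity} includes short proofs in the form that we need. Conformal changes of variables in momentum space go back to the Wick--Cutkosky solution of the Bethe--Salpeter equation \cite{Wic54,Cut54}. Finally, \eqref{eq:product} and \eqref{eq:contraction} are modeled on the theory of complete Nevanlinna--Pick spaces. In that setting, extremal functions of invariant subspaces are contractive multipliers by McCullough and Trent \cite{MT00}, and products are controlled by the Sarason function by Aleman, Hartz, McCarthy and Richter \cite{AHMR18}. Here $2F*(u\,Lu)$ plays the role of the Sarason function. We do not use those theorems. Point evaluations are unbounded on $\HH$, and the formal Pick condition, that $1/F$ be conditionally negative definite, fails for $(s,n)=(2,7)$.

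In Section~\ref{sec:multipliers} we complete the proof of Theorem~\ref{thm:equivalence}, and in Section~\ref{sec:subadditivity} we deduce the other results.

We do not know whether $\capa_2$ is subadditive in $\R^8$, the one case missing from Corollary~\ref{coro:classification}. The pair $(2,8)$ is not positive (see Remark~\ref{rem:eight}), so \eqref{eq:contraction} is false there and a proof would need a different argument.

\section{Preliminaries and definitions}

\subsection{Notation}

\begin{itemize}
\item Throughout, $0<s<n/2$. Integrals without a specified domain are taken over $\R^n$.
\item Functions of the space variable $x$ are real valued, and $C_c^\infty$ and $\Sch$ denote the real test functions and the real Schwartz functions on $\R^n$. Complex valued functions are indicated explicitly.
\item We set $\widehat u(\xi)\coloneqq\int e^{-ix\cdot\xi}u(x)\,dx$ and $d\lambda(\xi)\coloneqq(2\pi)^{-n}d\xi$. Thus $\widehat{Lu}=|\xi|^{2s}\widehat u$ and $\widehat F=|\xi|^{-2s}$.
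\item The symbol $\lesssim$ hides a constant that depends only on $n$ and $s$.
\item For $0<\alpha<n$ and $x\neq y$, we set
\begin{equation}\label{eq:def k}
k_\alpha(x,y)\coloneqq\frac{|x|^\alpha+|y|^\alpha}{|x-y|^\alpha}-1.
\end{equation}
\end{itemize}

If $w\in\Sch$, then $Lw$ is bounded together with all its derivatives, and so $w\,Lw\in\Sch$. If $w\in C_c^\infty$, then $w\,Lw\in C_c^\infty$. Since $\widehat w(-\xi)=\overline{\widehat w(\xi)}$, the Fourier transform of this product has the two expressions
\begin{equation}\label{eq:two expressions}
\begin{aligned}
\widehat{w\,Lw}(\zeta)
&=\int|\xi|^{2s}\,\widehat w(\xi)\,\overline{\widehat w(\xi-\zeta)}\,d\lambda(\xi)\\
&=\int|\xi-\zeta|^{2s}\,\widehat w(\xi)\,\overline{\widehat w(\xi-\zeta)}\,d\lambda(\xi).
\end{aligned}
\end{equation}

\subsection{The energy space and its multipliers}

The space $\HH$ is the homogeneous Sobolev space $\dot H^s(\R^n)$. It consists of the real tempered distributions $u$ with $\widehat u\in L^1_{\rm loc}$ and $|\xi|^s\widehat u\in L^2$, and its inner product is
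$$
\EE(u,v)\coloneqq\int|\xi|^{2s}\,\widehat u(\xi)\,\overline{\widehat v(\xi)}\,d\lambda(\xi).
$$
It embeds continuously in $L^q(\R^n)$, where $q\coloneqq2n/(n-2s)$. For these standard facts see \cite[Section 1.3]{BCD11}.

The following rough bound is used only to pass to limits.

\begin{lemma}\label{lemma:multipliers}
Suppose that $h\in C_c^\infty$, or that $h=F*g$ with $g\in C_c^\infty$. Then $h$ is smooth, bounded and belongs to $\HH$, and there is $C_h<\infty$ such that
$$
hv\in\HH\quad\text{and}\quad\|hv\|\leq C_h\|v\|\qquad\text{for all }v\in\HH.
$$
\end{lemma}

\begin{proof}
In both cases $|\widehat h(\xi)|\leq C_{h,N}|\xi|^{-2s}(1+|\xi|)^{-N}$ for every $N$. As $2s<n$, it follows that $(1+|\xi|)^N\widehat h\in L^1$ for every $N$ and that $\rho\coloneqq|\xi|^s|\widehat h|\in L^1\cap L^2$. This proves the first assertions.

Let $v\in C_c^\infty$. From $|\xi|^s\lesssim|\xi-\eta|^s+|\eta|^s$ we get
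$$
|\xi|^s|\widehat{hv}|\lesssim\rho*|\widehat v|+|\widehat h|*(|\cdot|^s|\widehat v|).
$$
The Cauchy--Schwarz inequality gives $\|\widehat v\|_{L^1(|\xi|\leq1)}\lesssim\|v\|$, and clearly $\|\widehat v\|_{L^2(|\xi|>1)}\lesssim\|v\|$. By Young's inequality,
$$
\|hv\|\lesssim\big(\|\rho\|_{L^2}+\|\rho\|_{L^1}+\|\widehat h\|_{L^1}\big)\|v\|.
$$
The case $v\in\HH$ follows by density, because multiplication by $h$ is continuous on $L^q$.
\end{proof}

For $v\in C_c^\infty$ we define
\begin{equation}\label{eq:def hv}
h_v\coloneqq F*(v\,Lv).
\end{equation}
Lemma~\ref{lemma:multipliers} applies to both $v$ and $h_v$, and we have
\begin{equation}\label{eq:hv}
\EE(fv,v)=\EE(f,h_v)\quad\text{for all }f\in\HH.
\end{equation}
Indeed, both sides are continuous in $f$, and for $f\in C_c^\infty$ both equal $\int f\,v\,Lv\,dx$.

\subsection{Capacitary potentials}\label{sec:potentials}

For a compact set $K$, let $\HH_K$ be the closure of $C_c^\infty(\R^n\setminus K)$ in $\HH$. The closure of $\Adm(K)$ is the affine space $\varphi+\HH_K$, where $\varphi$ is any element of $\Adm(K)$. The capacitary potential $U_K$ is the element of least norm in this affine space. Thus $U_K$ is a limit in $\HH$ of admissible functions, and
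\begin{equation}\label{eq:orthogonality}
\EE(U_K,\psi)=0\quad\text{for all }\psi\in\HH_K.
\end{equation}
In particular,
\begin{equation}\label{eq:mass}
\EE(U_K,\varphi)=\|U_K\|^2=\capa_s(K)\quad\text{for all }\varphi\in\Adm(K).
\end{equation}
We also note that
\begin{equation}\label{eq:vanishing}
(1-\varphi)f\in\HH_K\quad\text{for all }\varphi\in\Adm(K)\text{ and }f\in\HH.
\end{equation}
This is clear for $f\in C_c^\infty$, and extends to $f\in\HH$ by Lemma~\ref{lemma:multipliers} with $h=\varphi$.

\section{Weighted positivity}\label{sec:positivity}

In this section we express $\WW$ on the Fourier side and verify Definition~\ref{def:positive pair} in the cases that we need. As explained in the introduction, the following proposition is essentially contained in \cite{Maz79,MD83,Eil00}.

\begin{propo}\label{prop:pairs}
Let $0<s<n/2$. The pair $(s,n)$ is positive if $s\leq1$, if $n-2s\leq2$, or if $(s,n)=(2,7)$.
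\end{propo}

\subsection{The weighted form on the Fourier side}

For complex Schwartz functions $\psi_1,\psi_2$, consider the Hermitian form
$$
\BB(\psi_1,\psi_2)\coloneqq\iint k_{2s}(\xi,\eta)\,\psi_1(\xi)\,\overline{\psi_2(\eta)}\,d\lambda(\xi)\,d\lambda(\eta).
$$
Since $2s<n$, the integral converges absolutely and $\BB$ is continuous in the Schwartz topology. The formula in \eqref{eq:weighted positivity} defines $\WW(w)$ for all $w\in\Sch$.

\begin{lemma}\label{lemma:fourier}
For $w\in\Sch$ we have $\WW(w)=\BB(\widehat w,\widehat w)$. If $(s,n)$ is a positive pair, then $\BB(\psi,\psi)\geq0$ for every complex Schwartz function $\psi$.
\end{lemma}

\begin{proof}
We have $\int F\,w\,Lw\,dx=\int|\zeta|^{-2s}\,\widehat{w\,Lw}(\zeta)\,d\lambda(\zeta)$. Adding the two expressions in \eqref{eq:two expressions} and setting $\eta=\xi-\zeta$, we obtain
$$
2\int F\,w\,Lw\,dx=\iint\frac{|\xi|^{2s}+|\eta|^{2s}}{|\xi-\eta|^{2s}}\,\widehat w(\xi)\,\overline{\widehat w(\eta)}\,d\lambda(\xi)\,d\lambda(\eta).
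$$
Since $w(0)^2=|\int\widehat w\,d\lambda|^2$, the first assertion follows.

Assume that $(s,n)$ is positive. By continuity and the density of $C_c^\infty$ in $\Sch$, we have $\WW\geq0$ on $\Sch$. Write $\psi=\widehat w_1+i\widehat w_2$ with $w_1,w_2\in\Sch$. The substitution $(\xi,\eta)\mapsto(-\xi,-\eta)$ shows that $\BB(\widehat w_1,\widehat w_2)$ is real. Therefore the cross terms cancel, and $\BB(\psi,\psi)=\WW(w_1)+\WW(w_2)\geq0$.
\end{proof}

\subsection{The positive pairs: Proof of Proposition \ref{prop:pairs}}

The first two cases come from the same kernel estimate.

\begin{lemma}\label{lemma:schoenberg}
Let $0<\alpha\leq2$ and $\alpha<n$. Let $g$ be a complex function such that $(1+|x|^\alpha)g\in L^1$ and $\iint|k_\alpha(x,y)\,g(x)\,g(y)|\,dx\,dy<\infty$. Then
$$
\iint k_\alpha(x,y)\,g(x)\,\overline{g(y)}\,dx\,dy\geq0.
$$
\end{lemma}

\begin{proof}
The kernel $b(x,y)\coloneqq|x|^\alpha+|y|^\alpha-|x-y|^\alpha$ is positive semidefinite, a classical fact due to Schoenberg \cite{Sch38}. Indeed, it equals $2x\cdot y$ if $\alpha=2$, and for $\alpha<2$ it is a positive multiple of
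$$
\int(e^{ix\cdot\theta}-1)\,\overline{(e^{iy\cdot\theta}-1)}\,\frac{d\theta}{|\theta|^{n+\alpha}}.
$$
By the Schur product theorem, the continuous kernel $b(x,y)e^{-t|x-y|^2}$ is positive semidefinite for each $t>0$. Its modulus is at most $2|x|^{\alpha/2}|y|^{\alpha/2}$, so its integral against $g(x)\overline{g(y)}$ converges absolutely and is nonnegative. The lemma now follows from Fubini's theorem and the identity
$$
k_\alpha(x,y)=\frac{b(x,y)}{|x-y|^\alpha}=\frac1{\Gamma(\alpha/2)}\int_0^\infty b(x,y)\,e^{-t|x-y|^2}\,t^{\alpha/2-1}\,dt.
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
\emph{The case $s\leq1$.} Apply Lemma~\ref{lemma:schoenberg} with $\alpha=2s$ and $g=\widehat w$, and use that $\WW(w)=\BB(\widehat w,\widehat w)$.

\emph{The case $\beta\coloneqq n-2s\leq2$.} It is enough to prove $\WW(w)\geq0$ for those $w\in\Sch$ whose Fourier transform vanishes near the origin. The general case then follows by multiplying $\widehat w$ by radial cutoffs and using dominated convergence in $\BB$. For such $w$, we have $f\coloneqq Lw\in\Sch$ and $w=F*f$. Put $g(x)\coloneqq|x|^{-\beta}f(x)$. Then $w(0)=c_{n,s}\int g\,dx$, and by symmetry
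\begin{align*}
2\int F\,w\,Lw\,dx
&=c_{n,s}^2\iint\frac{|x|^{-\beta}+|y|^{-\beta}}{|x-y|^\beta}\,f(x)f(y)\,dx\,dy\\
&=c_{n,s}^2\iint\frac{|x|^\beta+|y|^\beta}{|x-y|^\beta}\,g(x)g(y)\,dx\,dy.
\end{align*}
These integrals converge absolutely, as $F*|f|$ is bounded and $(1+|x|^\beta)g\in L^1$. Hence
$$
\WW(w)=c_{n,s}^2\iint k_\beta(x,y)\,g(x)g(y)\,dx\,dy\geq0
$$
by Lemma~\ref{lemma:schoenberg}.

\emph{The case $(s,n)=(2,7)$.} For the moment let $s=2$ and $n\geq5$, so that $F\in W^{2,1}_{\rm loc}(\R^n)$ and $\Delta^2F=\delta_0$. For $w\in C_c^\infty$, integration by parts gives
\begin{equation}\label{eq:rellich}
2\int\Delta w\,\nabla F\cdot\nabla w\,dx=\int\big(\Delta F\,|\nabla w|^2-2D^2F(\nabla w,\nabla w)\big)\,dx.
\end{equation}
From $w\Delta w=\frac12\Delta(w^2)-|\nabla w|^2$ we also get
$$
\int\Delta F\,w\,\Delta w\,dx=\frac12w(0)^2-\int\Delta F\,|\nabla w|^2\,dx.
$$
We expand $\int F\,w\,\Delta^2w\,dx=\int\Delta(Fw)\,\Delta w\,dx$ and insert these two identities. The result is
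\begin{equation}\label{eq:biharmonic}
\frac12\WW(w)=\int\big(F\,(\Delta w)^2-2D^2F(\nabla w,\nabla w)\big)\,dx.
\end{equation}

Now let $n=7$, and write $r=|x|$, $c=c_{7,2}$, and $\partial_r$ for the radial derivative. Then $F=cr^{-3}$ and
$$
D^2F(\nabla w,\nabla w)=3c\,r^{-5}\big(5(\partial_rw)^2-|\nabla w|^2\big),\qquad\Delta F=-6c\,r^{-5}.
$$
Thus \eqref{eq:rellich} reads $\int r^{-4}\,\partial_rw\,\Delta w\,dx=5\int r^{-5}(\partial_rw)^2\,dx$, and consequently
$$
\int\frac{(\Delta w)^2}{r^3}\,dx=\int\Big(\Delta w-\frac5r\partial_rw\Big)^2\frac{dx}{r^3}+25\int\frac{(\partial_rw)^2}{r^5}\,dx.
$$
Substituting this in \eqref{eq:biharmonic}, we conclude that
$$
\frac{\WW(w)}{2c}=\int\Big(\Delta w-\frac5r\partial_rw\Big)^2\frac{dx}{r^3}+\int\frac{6|\nabla w|^2-5(\partial_rw)^2}{r^5}\,dx\geq0.
$$
\end{proof}

\begin{rem}\label{rem:eight}
Let $(s,n)=(2,8)$ and $w(x)=\omega(\log|x|)$ with $\omega\in C_c^\infty(\R)$. By \eqref{eq:biharmonic}, $\WW(w)$ is a positive multiple of
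$$
\int_\R\big((\omega''+6\omega')^2-40(\omega')^2\big)\,dt=\int_\R\big((\omega'')^2-4(\omega')^2\big)\,dt.
$$
This is negative for $\omega(t)=\omega_0(\varepsilon t)$ with $\omega_0\not\equiv0$ and $\varepsilon$ small. We recover the known fact that $(2,8)$ is not a positive pair.
\end{rem}

\section{The product inequality}\label{sec:product}

Here we prove the implication \eqref{item:positive}$\implies$\eqref{item:product} of Theorem~\ref{thm:equivalence}. For $u,v\in C_c^\infty$, put
$$
I(u,v)\coloneqq\iint F(x-y)\,(u\,Lu)(x)\,(v\,Lv)(y)\,dx\,dy.
$$

\begin{propo}\label{prop:product}
If $(s,n)$ is a positive pair, then $\|uv\|^2\leq2I(u,v)$ for all $u,v\in C_c^\infty$.
\end{propo}

For $p\in\R^n$ we introduce the kernel
$$
N_p(\xi,\eta)\coloneqq\frac{|\xi|^{2s}|p-\eta|^{2s}+|\eta|^{2s}|p-\xi|^{2s}}{|\xi-\eta|^{2s}}-|p|^{2s},
$$
and, for a complex Schwartz function $\phi$, the absolutely convergent integral
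$$
Q_p(\phi)\coloneqq\iint N_p(\xi,\eta)\,\phi(\xi)\,\overline{\phi(\eta)}\,d\lambda(\xi)\,d\lambda(\eta).
$$
Proposition~\ref{prop:product} is an immediate consequence of the next two lemmas.

\begin{lemma}\label{lemma:fibers}
Let $u,v\in C_c^\infty$, and set $\phi_p(\xi)\coloneqq\widehat u(\xi)\,\widehat v(p-\xi)$. Then
$$
2I(u,v)-\|uv\|^2=\int Q_p(\phi_p)\,d\lambda(p).
$$
\end{lemma}

\begin{lemma}\label{lemma:inversion}
If $(s,n)$ is a positive pair, then $Q_p(\phi)\geq0$ for every $p\neq0$ and every complex Schwartz function $\phi$.
\end{lemma}

\subsection{Fixing the total frequency: Proof of Lemma \ref{lemma:fibers}}

By Plancherel's theorem,
\begin{equation}\label{eq:I fourier}
I(u,v)=\int|\zeta|^{-2s}\,\widehat{u\,Lu}(\zeta)\,\widehat{v\,Lv}(-\zeta)\,d\lambda(\zeta).
\end{equation}
We use the first expression in \eqref{eq:two expressions} for $u$ and the second one for $v$. This gives
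$$
I(u,v)=\iiint\frac{|\xi|^{2s}|\sigma+\zeta|^{2s}}{|\zeta|^{2s}}\,\widehat u(\xi)\,\widehat v(\sigma)\,\overline{\widehat u(\xi-\zeta)\,\widehat v(\sigma+\zeta)}\,d\lambda(\xi)\,d\lambda(\sigma)\,d\lambda(\zeta).
$$
The integral converges absolutely, because $\widehat u$ and $\widehat v$ decay rapidly and $2s<n$. The change of variables $(\xi,\zeta,\sigma)\mapsto(\xi,\eta,p)\coloneqq(\xi,\xi-\zeta,\xi+\sigma)$ preserves the measure, and it gives $\sigma=p-\xi$ and $\sigma+\zeta=p-\eta$. Therefore
$$
I(u,v)=\iiint\frac{|\xi|^{2s}|p-\eta|^{2s}}{|\xi-\eta|^{2s}}\,\phi_p(\xi)\,\overline{\phi_p(\eta)}\,d\lambda(\xi)\,d\lambda(\eta)\,d\lambda(p).
$$
If in \eqref{eq:I fourier} we use instead the second expression for $u$ and the first one for $v$, the same computation gives
$$
I(u,v)=\iiint\frac{|\eta|^{2s}|p-\xi|^{2s}}{|\xi-\eta|^{2s}}\,\phi_p(\xi)\,\overline{\phi_p(\eta)}\,d\lambda(\xi)\,d\lambda(\eta)\,d\lambda(p).
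$$
Finally, $\widehat{uv}(p)=\int\phi_p\,d\lambda$, and so
$$
\|uv\|^2=\iiint|p|^{2s}\,\phi_p(\xi)\,\overline{\phi_p(\eta)}\,d\lambda(\xi)\,d\lambda(\eta)\,d\lambda(p).
$$
We add the last two formulas for $I(u,v)$ and subtract the formula for $\|uv\|^2$.\qed

\subsection{Inversion in frequency space: Proof of Lemma \ref{lemma:inversion}}

Fix $p\neq0$ and define
$$
T(\xi)\coloneqq\frac{\xi-p}{|\xi-p|^2}+\frac p{|p|^2},\qquad\xi\neq p.
$$
This is a diffeomorphism from $\R^n\setminus\{p\}$ onto $\R^n\setminus\{p/|p|^2\}$, with $|\det DT(\xi)|=|\xi-p|^{-2n}$ and $T(0)=0$. The distance formula for the inversion gives
$$
|T(\xi)-T(\eta)|=\frac{|\xi-\eta|}{|\xi-p|\,|\eta-p|},\qquad\text{and in particular}\qquad|T(\xi)|=\frac{|\xi|}{|\xi-p|\,|p|}.
$$
Hence
$$
\frac{|T(\xi)|}{|T(\xi)-T(\eta)|}=\frac{|\xi|\,|p-\eta|}{|p|\,|\xi-\eta|},\qquad
\frac{|T(\eta)|}{|T(\xi)-T(\eta)|}=\frac{|\eta|\,|p-\xi|}{|p|\,|\xi-\eta|}.
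$$
Raising these to the power $2s$ and recalling \eqref{eq:def k}, we arrive at the key identity
\begin{equation}\label{eq:key}
N_p(\xi,\eta)=|p|^{2s}\,k_{2s}\big(T(\xi),T(\eta)\big).
\end{equation}

Suppose first that $\phi$ has compact support in $\R^n\setminus\{p\}$. Define $\psi$ by
$$
\psi(T(\xi))\coloneqq|\xi-p|^{2n}\phi(\xi),\qquad\psi(p/|p|^2)\coloneqq0.
$$
Then $\psi$ is smooth and has compact support. By \eqref{eq:key}, a change of variables and Lemma~\ref{lemma:fourier},
$$
Q_p(\phi)=|p|^{2s}\,\BB(\psi,\psi)\geq0.
$$
For a general $\phi$, take $\chi_j\in C_c^\infty(\R^n\setminus\{p\})$ with $0\leq\chi_j\leq1$ and $\chi_j\to1$ pointwise on $\R^n\setminus\{p\}$. By dominated convergence, $Q_p(\phi)=\lim_jQ_p(\chi_j\phi)\geq0$.\qed

\section{Capacitary potentials as multipliers. Proof of Theorem \ref{thm:equivalence}}\label{sec:multipliers}

In view of Proposition~\ref{prop:product}, it remains to prove \eqref{item:product}$\implies$\eqref{item:multiplier} and \eqref{item:multiplier}$\implies$\eqref{item:positive}.

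\subsection{From the product inequality to the contraction property}

Assume \eqref{eq:product} and let $K$ be compact. Fix $v\in C_c^\infty$, and let $h=h_v$ be as in \eqref{eq:def hv}. For $\varphi\in\Adm(K)$, the product inequality says that
$$
\|\varphi v\|^2\leq2\int h\,\varphi\,L\varphi\,dx=2\EE(\varphi,\varphi h).
$$
Combining this with \eqref{eq:hv}, we get
\begin{equation}\label{eq:almost contraction}
\|(1-\varphi)v\|^2=\|v\|^2-2\EE(\varphi v,v)+\|\varphi v\|^2\leq\|v\|^2-2\EE\big(\varphi,(1-\varphi)h\big).
\end{equation}
By \eqref{eq:vanishing}, the function $(1-\varphi)h$ belongs to $\HH_K$, so it is orthogonal to $U_K$ by \eqref{eq:orthogonality}. Using also Lemma~\ref{lemma:multipliers}, we obtain
\begin{equation}\label{eq:error}
\big|\EE\big(\varphi,(1-\varphi)h\big)\big|=\big|\EE\big(\varphi-U_K,(1-\varphi)h\big)\big|\leq\|\varphi-U_K\|\,\big(\|h\|+C_h\|\varphi\|\big).
\end{equation}

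Now take $\varphi_j\in\Adm(K)$ with $\varphi_j\to U_K$ in $\HH$. The function $h$ does not depend on $j$, so the right-hand side of \eqref{eq:error} tends to zero along this sequence. Moreover, $\varphi_jv\to U_Kv$ in $\HH$, by Lemma~\ref{lemma:multipliers} applied to the multiplier $v$. Passing to the limit in \eqref{eq:almost contraction} proves \eqref{eq:contraction} for $v\in C_c^\infty$.

For $v\in\HH$, choose $v_j\in C_c^\infty$ that converge to $v$ in $\HH$ and almost everywhere. By the case already proved, $(1-U_K)v_j$ is a Cauchy sequence in $\HH$. It therefore converges in $\HH$ and in $L^q$, and its limit must be $(1-U_K)v$. This proves \eqref{item:multiplier}.\qed

\begin{rem}\label{rem:pointwise}
Iterating \eqref{eq:contraction} and using the Sobolev embedding, we get $\|(1-U_K)^jv\|_{L^q}\lesssim\|v\|$ for all $j\geq1$ and $v\in C_c^\infty$. Letting $j\to\infty$ shows that $|1-U_K|\leq1$ almost everywhere, which is the bound $0\leq U_K\leq2$ from \cite{Maz02a}.
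\end{rem}

\subsection{From the contraction property to weighted positivity}

We only need \eqref{eq:contraction} when $K$ is the closed unit ball. Write $U=U_K$ and $\kappa=\capa_s(K)$. The Sobolev embedding shows that $\kappa>0$.

Fix $w\in C_c^\infty$ and $\varphi\in\Adm(K)$, and put $w_\varepsilon(x)\coloneqq w(\varepsilon x)$. By homogeneity, $h_{w_\varepsilon}(x)=h_w(\varepsilon x)$. We expand the inequality $\|(1-U)w_\varepsilon\|^2\leq\|w_\varepsilon\|^2$ and then use \eqref{eq:hv}, \eqref{eq:vanishing} and \eqref{eq:orthogonality}. This gives
$$
\|Uw_\varepsilon\|^2\leq2\EE(Uw_\varepsilon,w_\varepsilon)=2\EE(U,h_{w_\varepsilon})=2\EE(U,\varphi\,h_{w_\varepsilon}).
$$
As $\varepsilon\to0$, we have $\varphi\,h_{w_\varepsilon}\to h_w(0)\varphi$ in $C_c^\infty$. By \eqref{eq:mass}, the right-hand side tends to $2\kappa\,h_w(0)$. In particular, $Uw_\varepsilon$ stays bounded in $\HH$. Since it converges to $w(0)U$ in $L^q$, it also converges weakly in $\HH$ to this function. The weak lower semicontinuity of the norm yields
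$$
\kappa\,w(0)^2\leq2\kappa\,h_w(0)=2\kappa\int F\,w\,Lw\,dx.
$$
Thus $\WW(w)\geq0$, and the proof of Theorem~\ref{thm:equivalence} is complete.\qed

\section{Subadditivity}\label{sec:subadditivity}

\begin{proof}[Proof of Theorem \ref{thm:real orders}]
Let $(s,n)$ be a positive pair, and let $A$ and $B$ be compact. Fix $v\in\Adm(B)$, and take $\varphi_j\in\Adm(A)$ with $\varphi_j\to U_A$ in $\HH$. The functions
$$
\varphi_j+(1-\varphi_j)v=1-(1-\varphi_j)(1-v)
$$
belong to $\Adm(A\cup B)$. By Lemma~\ref{lemma:multipliers}, $(1-\varphi_j)v\to(1-U_A)v$ in $\HH$, and by \eqref{eq:vanishing} the limit lies in $\HH_A$. Hence \eqref{eq:orthogonality} and Theorem~\ref{thm:equivalence} give
\begin{align*}
\capa_s(A\cup B)&\leq\|U_A+(1-U_A)v\|^2\\
&=\|U_A\|^2+\|(1-U_A)v\|^2\leq\capa_s(A)+\|v\|^2.
\end{align*}
Taking the infimum over $v\in\Adm(B)$, we obtain
\begin{equation}\label{eq:compact case}
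\capa_s(A\cup B)\leq\capa_s(A)+\capa_s(B).
\end{equation}

The passage to arbitrary sets is standard. The extended capacity agrees with the original one on compact sets, since a function in $\Adm(K)$ is admissible for all compact subsets of some open neighborhood of $K$. Let $E_j\subset\R^n$, $j\geq1$, with $\sum_j\capa_s(E_j)<\infty$, and let $\varepsilon>0$. Choose open sets $O_j\supset E_j$ with $\capa_s(O_j)\leq\capa_s(E_j)+2^{-j}\varepsilon$. A compact set $K\subset\bigcup_jO_j$ can be covered by finitely many closed balls, each contained in some $O_j$. Grouping these balls, we find compact sets $K_j\subset O_j$, $1\leq j\leq J$, whose union contains $K$. By monotonicity and \eqref{eq:compact case},
$$
\capa_s(K)\leq\sum_{j=1}^J\capa_s(K_j)\leq\sum_j\capa_s(E_j)+\varepsilon.
$$
Taking the supremum over $K$ and letting $\varepsilon\to0$ proves countable subadditivity.

The particular cases follow from Proposition~\ref{prop:pairs}. Note that if $n\leq4$, then every $0<s<n/2$ satisfies $s\leq1$ or $n-2s\leq2$.
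\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{coro:classification}]
The pairs $(m,n)$ in Theorem~\ref{thm:main} are positive by Proposition~\ref{prop:pairs}, so Theorem~\ref{thm:real orders} applies with $s=m$. This also proves the positive assertions of Corollary~\ref{coro:classification}. Its negative assertions concern exactly the range \eqref{eq:Li range}, where \eqref{eq:subadditivity} fails by \cite[Theorem 1.4]{Li26}.
\end{proof}

\begin{rem}
By scaling, a closed ball of radius $r$ has capacity $\kappa\,r^{n-2s}$, where $\kappa$ is the capacity of the closed unit ball. For a positive pair, Theorem~\ref{thm:real orders} therefore gives $\capa_s(E)\leq\kappa\sum_jr_j^{n-2s}$ whenever $E$ is covered by balls of radii $r_j$. A single ball shows that the constant $\kappa$ is optimal.
\end{rem}

\end{document}
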